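\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathcal P}
\newcommand{\CU}{\mathcal U}
\newcommand{\hQ}{\widehat Q}
\newcommand{\const}{\operatorname{const}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Exponential Homology Growth with Few Chords]{Exponential
  Homology Growth with Polynomially Many Geodesic Chords}
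\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We show that exponential growth of path space homology does not
  force exponential growth of the number of geodesic chords when the
  chords are allowed to be degenerate. In every dimension $n\geq 7$, we
  construct a closed locally homogeneous Riemannian manifold and two
  disjoint closed submanifolds such that the homology of the space of
  paths between them grows exponentially with length, while the number
  of orthogonal geodesic chords grows at most polynomially. Thus the
  analogue for chords of the Shub--Sullivan growth rate question has a
  negative answer.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}
This paper concerns the gap between counting geodesics with and without
multiplicity. We prove that for geodesics joining two submanifolds this
gap can be as large as that between exponential and polynomial growth.

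Exponential lower bounds on the number of geodesics or Reeb chords
usually come from homology. The model result is due to Gromov: two
non-conjugate points of a closed simply connected Riemannian manifold
are joined by exponentially many geodesics whenever the homology of its
loop space grows exponentially; see \cite{Gr,Pa}. This bound was
extended to Reeb flows on spherizations in \cite{MS}, and barcode
entropy gives bounds of the same nature; see \cite{CGG,CGGM,Fe}. In
such results, either the orbits are assumed to be non-degenerate or
each orbit is weighted by the rank of its local homology. For
geometrically distinct geodesics between two arbitrary points,
Lusternik--Schnirelmann theory yields a linear bound; \cite{Sc}.

The question is whether non-degeneracy is really needed for exponential
growth. For periodic points of smooth maps, with Lefschetz numbers in
the role of homology, this is the growth rate question of Shub and
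Sullivan, \cite{SS}. On the two-sphere it has recently been answered in
the affirmative by Myszkowski, \cite{My}. The theorems of
Gromoll--Meyer and Shub--Sullivan, \cite{GM2,SS}, bound the
multiplicities of the iterates of a single orbit, but give no bound
that is uniform over different orbits.

We answer the question in the negative for geodesic chords between
closed submanifolds, and hence for Reeb chords between Legendrian
submanifolds. We know of no earlier example of this kind. Our
submanifolds have positive dimension, and we do not settle the
corresponding questions for two points or for closed geodesics.

The ambient manifold combines the solvable example of Bolsinov and
Taimanov, \cite{BT}, with the nilpotent example of Butler,
\cite{Bu}. The solvable part produces connected families of chords,
which are surfaces of exponentially large genus. A small perturbation
breaks one such family into just three chords. The difficulty is to
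break all of them at once, because the flow is recurrent and a
perturbation designed for one family also acts on infinitely many
longer ones. The nilpotent part ensures that all families meeting a
given piece of the perturbation are copies of one and the same
surface. The perturbation also creates new chords. We show that these
are very long and count them by a Crofton type inequality, following
the averaging method of Arnold, \cite{Ar}, in the form used in
\cite{CGG}.

\section{Main results}
\label{sec:results}

\subsection{Chords and path space homology}
\label{sec:chords}
Let $X$ and $Y$ be disjoint closed submanifolds of a closed Riemannian
manifold $Q$. A \emph{chord} is a unit speed geodesic
$\gamma\colon [0,t]\to Q$ which starts on $X$, ends on $Y$ and is
orthogonal to these submanifolds at its end-points. Denote by $N(T)$
the number, possibly infinite, of chords of length at most $T$.

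Up to parametrization, the chords are the critical points of the energy
functional on the space $\CP$ of $H^1$-paths from $X$ to $Y$. Let
$\CP^{T}\subset\CP$ consist of the paths of length at most $T$, and set
$$
\beta(T):=\rk\big(H_*(\CP^T)\to H_*(\CP)\big).
$$
Homology is always taken with $\Z_2$-coefficients. A change of the
metric distorts lengths by a bounded factor. Therefore, whether $\beta$
grows exponentially depends only on the triple $(Q,X,Y)$.

When all chords are non-degenerate, the Morse inequalities give
\begin{equation}
  \label{eq:Morse}
  N(T)\geq\beta(T).
\end{equation}
If we only know that $N(T)$ is finite for all $T$, we have instead
\begin{equation}
  \label{eq:Morse-deg}
  \sum_{\operatorname{length}(\gamma)\leq T} m(\gamma)\geq\beta(T),
\end{equation}
where the \emph{multiplicity} $m(\gamma)$ is the total rank of the
local homology of the energy functional at $\gamma$; see
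\cite{GM1}. The growth rate question for chords asks if the inequality
\begin{equation}
  \label{eq:question}
  \limsup_{T\to\infty}\frac{\log N(T)}{T}\geq
  \limsup_{T\to\infty}\frac{\log \beta(T)}{T}
\end{equation}
holds with no assumptions on the chords.

\subsection{Failure of the growth rate inequality}
\label{sec:theorem}
Set $\lambda=(3+\sqrt5)/2$.

\begin{Theorem}
  \label{thm:main}
  For every $n\geq 7$, there exist a closed locally homogeneous
  Riemannian manifold $Q$ of dimension $n$, disjoint closed connected
  $C^\infty$-submanifolds $X$ and $Y$ of $Q$, and a constant $C>0$ such
  that
  $$
  \beta(T)\geq C^{-1}\lambda^T \quad\textrm{and}\quad N(T)\leq C\,T^8
  $$
  for all $T\geq 1$.
\end{Theorem}

Thus the left-hand side of \eqref{eq:question} can vanish while the
right-hand side is positive. By \eqref{eq:Morse}, the same $X$ and $Y$
are joined by exponentially many chords for every metric on $Q$ for
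which the chords are non-degenerate. We have not tried to optimize the
exponent $8$ or the dimension $7$.

Combining the theorem with \eqref{eq:Morse-deg}, we see that the
multiplicities of isolated chords obey no subexponential bound.

\begin{Corollary}
  \label{cor:mult}
  In the setting of Theorem \ref{thm:main}, all chords are isolated,
  and for every $T\geq 1$ there is a chord $\gamma$ of length at most
  $T$ with $m(\gamma)\geq C^{-2}\lambda^T/T^8$.
\end{Corollary}

\begin{Remark}[Reeb chords]
  The unit conormal bundles of $X$ and $Y$ are Legendrian submanifolds
  of $S^*Q$ with exact Lagrangian fillings, and our chords are exactly
  the Reeb chords between them. The wrapped Floer homology of the
  conormal bundles is the homology of $\CP$; see \cite{APS}. In this
  language, the theorem gives a pair of Legendrians with exponentially
  growing wrapped Floer homology, and hence with positive barcode
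  entropy in the sense of \cite{Fe}, but with polynomially many Reeb
  chords.
\end{Remark}

\section{Proofs}
\label{sec:proofs}
It suffices to prove Theorem \ref{thm:main} for $n=7$. Indeed, passing
from $(Q,X,Y)$ to $(Q\times\T^m,X\times\T^m,Y\times\{0\})$ with the
product metric does not change $N$ and does not decrease $\beta$. Here
and below $\T=\R/\Z$.

We will construct $X$ from a function $H$, and let $Y$ depend on a
finite-dimensional parameter $s$. The lower bound on $\beta$ holds for
all $H$ and $s$. The upper bound on $N$ will be proved for a suitable
$H$ and almost every $s$.

\subsection{The manifolds and the growth of homology}
\label{sec:manifold}
Consider $\hQ=\R\times\T^6$ with coordinates $\tau\in\R$,
$x=(x_1,x_2)\in\T^2$, $w\in\T^2$ and $b=(y,z)\in\T^2$. We also write
$u=(x_1,w)\in\T^3$. The matrix
$A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ is
symmetric with eigenvalues $\lambda^{\pm1}$, so that its real powers
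are defined. Equip $\hQ$ with the metric
$$
d\tau^2+|A^\tau dx|^2+|dw|^2+dy^2+(dz+2\tau\,dy)^2 .
$$
It lifts to a left-invariant metric on a solvable Lie group
$\R\ltimes\R^6$, and it is preserved by
$$
\sigma(\tau,x,w,y,z)=(\tau+1,A^{-1}x,w,y,z-2y).
$$
We set $Q=\hQ/\langle\sigma\rangle$.

Let $(p,\xi,\omega,\eta,\zeta)$ be the momenta dual to
$(\tau,x,w,y,z)$. The geodesic flow of $\hQ$ has Hamiltonian
$(p^2+V)/2$, where
\begin{equation}
  \label{eq:V}
  V=|A^{-\tau}\xi|^2+|\omega|^2+(\eta-2\tau\zeta)^2+\zeta^2 .
\end{equation}
In particular, $\xi$, $\omega$, $\eta$ and $\zeta$ are constant along
every geodesic in $\hQ$.

For a smooth function $H\colon\T^3\times\T^2\to(-1/4,1/4)$, put
$$
X_H=\{x_2=0,\ \tau=H(u,b)\}\subset\hQ .
$$
This five-dimensional torus embeds into $Q$, and $X$ is its image.

Next, let $\Sigma\subset\T^3$ be the Heegaard surface of genus three,
i.e., the boundary of a regular neighborhood of the union of the three
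coordinate circles. The map $\pi_1(\Sigma)\to\pi_1(\T^3)$ is onto. Fix
a collar $\Sigma\times[-2,2]\subset\T^3$ and denote by $R$ the
coordinate vector field along its second factor. Fix also a
finite-dimensional space of smooth functions on $\Sigma$ whose 1-jets
span the space of all 1-jets at every point. Let $B$ be a closed ball
about the origin in this space, so small that $|\psi|\leq 1$ for all
$\psi\in B$. Our parameter space is
$$
S=B\times[-1/8,1/8]\times\T
$$
with the Lebesgue measure. For $s=(\psi,\tau_0,z_0)\in S$, let
$\Sigma_s\subset\T^3$ be the graph of $\psi$ in the collar.

For $j\in\Z$, denote by $(\alpha_j,\alpha_j')$ the first row of
$A^j$. The first coordinate vector is not an eigenvector of $A$, and
hence $\alpha_j$ is a positive integer with
$\alpha_j\geq\const\cdot\lambda^{|j|}$. Set
$$
k_j=2j+1,\qquad e_j(x,w)=(\alpha_jx_1+\alpha'_jx_2,\,w)\in\T^3,
$$
and
$$
Y_j=\big\{e_j(x,w)\in\Sigma_s,\ \ \tau-j-1/2=\tau_0,\ \
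z+k_jy=z_0\big\}\subset\hQ .
$$
Then $Y_j=\sigma^j(Y_0)$. We let $Y\cong\Sigma\times\T^2$ be the common
image of these submanifolds in $Q$. Comparing the values of $\tau$, we
see that $Y$ is disjoint from $X$.

A path from $X$ to $Y$ has a unique lift to $\hQ$ starting on $X_H$,
and we identify the path with this lift. It ends on $Y_j$ for a unique
$j$, which we call the \emph{level} of the path. A path of length at
most $T$ has level $|j|\leq T+1$.

The restriction of $e_j$ to $\{x_2=0\}$ is the covering
$$
\pi_j\colon\T^3\to\T^3,\qquad \pi_j(x_1,w)=(\alpha_jx_1,w),
$$
of degree $\alpha_j$. Since $\Sigma$ carries the fundamental group of
$\T^3$, the surface $F_j=\pi_j^{-1}(\Sigma)$ is connected. Its genus is
therefore $2\alpha_j+1$. The collar of $\Sigma$ lifts to a collar
$F_j\times[-2,2]$, in which $\pi_j^{-1}(\Sigma_s)$ is a graph over
$F_j$.

\begin{Proposition}
  \label{prop:homology}
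  For all $H$ and $s$ and all $T\geq 1$, we have
  $\beta(T)\geq\const\cdot\lambda^T$.
\end{Proposition}

\begin{proof}
  The paths of level $j$ form an open and closed subset $\CP_j$ of
  $\CP$. Write $\hQ=(\R\times\T^5)\times\T$, where the last coordinate
  is $x_2$. The graph of $H$ is a deformation retract of
  $\R\times\T^5$. Hence, retaining only the end-point of a path and its
  $x_2$-component, we obtain a weak homotopy equivalence from $\CP_j$
  to the homotopy fiber of $x_2\colon Y_j\to\T$ over $0$.

  This map is a fiber bundle, because $Y_j$ is compact and invariant
  under translations of $x$ in the direction $(-\alpha_j',\alpha_j)$,
  and $\alpha_j\neq0$. Its homotopy fiber is thus equivalent to the
  actual fiber
  $$
  Y_j\cap\{x_2=0\}\cong F_j\times\T .
  $$
  Join each point of this fiber to $X_H$ by a segment parallel to the
  $\tau$-axis. By what we have just said, the resulting map
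  $F_j\times\T\to\CP_j$ is an isomorphism on homology. The segments
  have length at most $|j|+1$. Taking $j=\lfloor T\rfloor-1$, we
  conclude that $\beta(T)\geq\dim H_1(F_j)>4\alpha_j$.
\end{proof}

\subsection{The chord equations}
\label{sec:equations}
We identify covectors on a torus with constant one-forms and write
$H_y$ and $H_z$ for partial derivatives. Let $\gamma$ be a chord of
level $j$. Orthogonality to $Y_j$ means that the conserved part of its
momentum has the form
\begin{equation}
  \label{eq:end}
  \xi\,dx+\omega\,dw+\eta\,dy+\zeta\,dz=e_j^*\nu+\zeta\,(dz+k_j\,dy),
\end{equation}
where $\nu\in(\R^3)^*$ is conormal to $\Sigma_s$ at the image under
$e_j$ of the end-point of $\gamma$. We say that $\gamma$ is of the
\emph{first kind} if $\nu=0$ and of the \emph{second kind} otherwise.

Suppose that $\gamma$ starts at the point of $X_H$ with coordinates
$(u,b)$, and let $p_0$ be the initial value of $p$. Orthogonality to
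$X_H$ reads
\begin{equation}
  \label{eq:start}
  \pi_j^*\nu=-p_0\,d_uH,\qquad \zeta=-p_0H_z,\qquad k_j\zeta=-p_0H_y .
\end{equation}
Here $p_0\neq0$, since otherwise the entire momentum would
vanish. Hence $(u,b)$ belongs to
$$
Z_j(H):=\{H_y=k_jH_z\}\subset\T^3\times\T^2,
$$
and the initial covector of $\gamma$ is $\pm\kappa_j/|\kappa_j|$, where
\begin{equation}
  \label{eq:kappa}
  \kappa_j(u,b)=d\tau-e_j^*(\pi_j^*)^{-1}d_uH-H_z\,(dz+k_j\,dy).
\end{equation}

The function $H$ will be a small perturbation of
$$
g(y,z)=\frac1{10}\Big(\cos2\pi z+\frac12\cos2\pi y\Big).
$$

\begin{Lemma}
  \label{lemma:graphs}
  There exists $\delta\in(0,1/10)$ such that, whenever
  $\|H-g\|_{C^2}\leq\delta$, every set $Z_j(H)$ is the union of two
  smooth graphs $z=z_\pm(u,y)$. The first derivatives of $z_\pm$ are
  bounded uniformly in $j$ and $H$.
\end{Lemma}

\begin{proof}
  The set $Z_j(H)$ is the zero set of $H_z-H_y/k_j$. Since
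  $|k_j|\geq1$, this function is $C^1$-close, uniformly in $j$, to
  $$
  -\frac{\pi}{5}\Big(\sin2\pi z-\frac{\sin2\pi y}{2k_j}\Big).
  $$
  For small $\delta$, it therefore has the sign of $-\sin 2\pi z$ where
  $|\sin2\pi z|\geq3/4$. On the two remaining arcs of the $z$-circle,
  its $z$-derivative is bounded away from zero. The lemma follows from
  the implicit function theorem.
\end{proof}

\subsection{The perturbation}
\label{sec:perturbation}
We need the classical fact that a closed orientable surface of genus
$q\geq1$ has a smooth function with exactly three critical points; cf.\
\cite{Ta}. To obtain one, view the surface as the cyclic cover
$\{v^{2q+1}=r(r-1)\}$ of the Riemann sphere, totally ramified over
three points. Place two of these points at the poles and the third one
on the equator, and pull back the height function. The critical values
are then $-1$, $0$ and $1$.

Fix such a function on each $F_j$. Extend it to the collar
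$F_j\times[-2,2]$ so that it does not depend on the second coordinate,
and then extend it arbitrarily to a smooth function
$f_j\colon\T^3\to\R$.

The sets
$$
\Omega_j=\big\{b\in\T^2 \,\big|\, |g_y-k_jg_z|<|g_z|\big\}
$$
are open. They are pairwise disjoint, because on $\Omega_j$ we have
$g_z\neq0$ and $2j<g_y/g_z<2j+2$. Cover each $\Omega_j$ by open disks
with closures in $\Omega_j$ so that the cover is locally finite in
$\Omega_j$. Enumerate all these disks as $D_i$, $i=1,2,\ldots$, with
$D_i\subset\Omega_{j(i)}$. Then the closure of every disk meets only
finitely many other disks. Fix smooth functions $\chi_i\geq0$ on $\T^2$
with $\{\chi_i>0\}=D_i$.

Given a sequence $\eps_i>0$, set
$$
\rho(b)=\sum_i\eps_i\chi_i(b)\quad\textrm{and}\quad
H(u,b)=g(b)+\sum_i\eps_i\chi_i(b)f_{j(i)}(u).
$$
Thus
\begin{equation}
  \label{eq:H}
  H(u,b)=g(b)+\rho(b)f_j(u)\ \textrm{ and }\ \rho(b)>0
  \quad\textrm{when } b\in\Omega_j .
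\end{equation}
Let us call the sequence, and the function $H$, \emph{admissible} if
\begin{itemize}
\item both series converge in $C^\infty$, and the $C^2$-norms of $\rho$
  and $H-g$ do not exceed $\delta$;
\item $|H_z|\geq|g_z|/2$ and $|H_y/H_z-g_y/g_z|<1$ on every set
  $\T^3\times\Omega_j$.
\end{itemize}

For any numbers $r_i>0$, there is an admissible sequence such that
\begin{equation}
  \label{eq:small}
  \rho\leq r_i\textrm{ on } D_i\textrm{ for all } i.
\end{equation}
Indeed, the first condition holds once $\eps_i$ decays fast enough. The
second condition and \eqref{eq:small} hold over $\overline{D}_i$ once
$\eps_l$ is small enough for the disks $D_l$ meeting
$\overline{D}_i$. Altogether, each $\eps_l$ is subject to finitely many
upper bounds.

From now on, $H$ is admissible and $z_0\notin\{0,1/2\}$. The latter
requirement excludes a set of measure zero in $S$. The next lemma shows
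that the initial point of a chord determines its level, no matter how
long the chord is.

\begin{Lemma}
  \label{lemma:level}
  A chord of level $j$ starts at a point $(u,b)$ with $b\in\Omega_j$.
\end{Lemma}

\begin{proof}
  If $b\in\Omega_l$ for some $l$, then $k_j=H_y/H_z$ differs from $k_l$
  by less than $2$, and so $l=j$. Suppose that $b$ is in none of these
  sets. Then all $\chi_i$ and $d\chi_i$ vanish at $b$. Hence $dH=dg$ at
  $(u,b)$ and $g_y=k_jg_z$. As $b\notin\Omega_j$, this forces
  $dg(b)=0$, i.e., $y,z\in\{0,1/2\}$. By \eqref{eq:kappa}, the chord is
  then parallel to the $\tau$-axis. Therefore,
  $z_0=z+k_jy\in\{0,1/2\}$, which we have excluded.
\end{proof}

\subsection{Counting the chords}
\label{sec:count}
Denote by $N^{1}_s(T)$ and $N^{2}_s(T)$ the numbers of chords of the
first and the second kind of length at most $T$. Throughout this
section, $T\geq1$. We will bound the averages of these numbers over
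$s\in S$. Integrals of counting functions may be understood as upper
integrals.

We use the following standard inequality; cf.\ \cite{Ar,CGG}.

\begin{Lemma}
  \label{lemma:Crofton}
  Let $\Lambda$ be a closed manifold, and let $\Psi$ be a submersion
  from a neighborhood of $S\times\Lambda$ to a Riemannian manifold
  $W$. Set $\Lambda_s=\Psi(s,\Lambda)$ and $d=\dim W-\dim\Lambda$. Then
  for every smooth map $E\colon Z\to W$ from a $d$-dimensional
  Riemannian manifold,
  $$
  \int_S \big|E^{-1}(\Lambda_s)\big|\,ds\leq\const\cdot\int_Z\|dE\|^d,
  $$
  where the constant is independent of $Z$ and $E$.
\end{Lemma}

\begin{proof}
  Cover $S\times\Lambda$ by finitely many relatively compact charts
  $U\times U'$ in which $\Psi$ is the projection to $U\subset W$. Here
  $U'$ is a ball of dimension $\dim S-d$. For each chart, consider the
  map sending $(a,a')\in E^{-1}(U)\times U'$ to the $s$-coordinate of
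  $(E(a),a')$. The total number of preimages of $s$ under these maps is
  at least $|E^{-1}(\Lambda_s)|$, and their Jacobians are bounded by
  $\const\cdot\|dE\|^d$. It remains to apply the area formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  We treat the two kinds of chords separately and choose the sequence
  $\eps_i$ at the very end.

  \medskip\noindent\emph{Step 1: Chords of the first kind.} We claim
  that for every admissible $H$,
  \begin{equation}
    \label{eq:first}
    \int_S N^1_s(T)\,ds\leq\const\cdot T^5 .
  \end{equation}

  Consider a chord of the first kind of level $j$ and length
  $t\leq T$, starting at $(u,b)$. By Lemma \ref{lemma:level},
  \eqref{eq:start} and \eqref{eq:H}, we have $df_j(u)=0$. Furthermore,
  $\xi=\omega=0$ by \eqref{eq:end}. Hence $x$ and $w$ are constant
  along the chord, and $u\in\pi_j^{-1}(\Sigma_s)$. This surface is a
  graph over $F_j$ in the collar, and so it contains exactly three
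  critical points of $f_j$. Thus, for given $j$ and $s$, the point $u$
  is determined by the value $c=f_j(u)\in\{-1,0,1\}$.

  Put $G=g+c\rho$. Then $H(u,\cdot)=G$ near $b$. Therefore, $b$ lies on
  the curve
  $$
  \Gamma_{j,c}=\{G_y=k_jG_z\}\subset\T^2,
  $$
  and the initial covector of the chord is
  $\pm(d\tau-dG)/|d\tau-dG|$. By Lemma \ref{lemma:graphs} applied to
  $G$, the length of $\Gamma_{j,c}$ is bounded uniformly in $j$.

  Fix $j$, $c$ and the sign. For any $b\in\Gamma_{j,c}$, let
  $\tau(t)$, $y(t)$ and $z(t)$ be the coordinates of the geodesic with
  this initial covector and with $\tau(0)=G(b)$ and $(y(0),z(0))=b$.
  Define
  $$
  E\colon\Gamma_{j,c}\times[0,T]\to\R\times\T,\qquad
  E(b,t)=\big(\tau(t)-j-1/2,\ z(t)+k_jy(t)\big).
  $$
  This map does not depend on $s$, and the chords in question inject
  into $E^{-1}(\tau_0,z_0)$.

  Setting $v=\eta-2\tau\zeta$, we obtain from \eqref{eq:V} that
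  $$
  p+\sqrt{-1}\,v=\big(p_0+\sqrt{-1}\,v_0\big)e^{-2\sqrt{-1}\,\zeta t},
  \qquad \dot\tau=p,\qquad \dot y=v,\qquad \dot z=\zeta-2\tau v .
  $$
  The initial data have uniformly bounded derivatives in $b$. Hence, on
  $[0,T]$, the $b$-derivatives of $p$ and $v$ are $O(T)$, those of
  $\tau$ and $y$ are $O(T^2)$, and that of $z$ is $O(T^3)$. For
  $|j|\leq T+1$, it follows that
  $$
  \partial_bE=\big(O(T^2),O(T^3)\big)\quad\textrm{and}\quad
  \partial_tE=\big(O(1),O(T)\big).
  $$
  So the Jacobian of $E$ is $O(T^3)$. By the area formula, the integral
  of $|E^{-1}(\tau_0,z_0)|$ over $(\tau_0,z_0)$ is $O(T^4)$. Summing
  over $c$, the sign and $|j|\leq T+1$, we arrive at \eqref{eq:first}.

  \medskip\noindent\emph{Step 2: Geodesics starting over one disk.} Fix
  $i$ and set $j=j(i)$. In this step and the next one, $C_i\geq 1$
  stands for various constants which may depend on $i$, but \emph{not
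    on the admissible sequence}, $s$ or $T$. For
  $(u,b)\in\T^3\times D_i$ and a fixed sign, let $\gamma_{u,b}$ be the
  geodesic starting on $X_H$ at $(u,b)$ with covector
  $\pm\kappa_j/|\kappa_j|$; see \eqref{eq:kappa}.

  \begin{Lemma}
    \label{lemma:oscillation}
    Along $\gamma_{u,b}$, we have $|\tau|\leq C_i$. The first
    derivatives of the coordinates of $\gamma_{u,b}(t)$ with respect to
    $(u,b,t)$ are bounded by $C_i(1+t)$ for all $t\geq 0$.
  \end{Lemma}

  \begin{proof}
    Let $\CU\subset T^*\hQ$ be the open set where $p\neq0$ and
    $\zeta\neq0$. By admissibility, over $D_i$ the $C^1$-norm of
    $\kappa_j$ is at most $C_i$ and $|H_z|\geq 1/C_i$. Hence the
    initial covectors lie in a compact subset of $\CU$ which is
    independent of $H$, and their derivatives in $(u,b)$ are bounded by
    $C_i$.

    When $\zeta\neq0$, the function $V$ from \eqref{eq:V} satisfies
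    $\partial^2_\tau V\geq 8\zeta^2>0$, since $|A^{-\tau}\xi|^2$ is a
    sum of exponentials with non-negative coefficients. Thus, for an
    initial covector $\theta\in\CU$, the pair $(\tau,p)$ moves along a
    regular closed level curve of $p^2+V$. This curve and the period
    $P(\theta)>0$ of the motion depend smoothly on $\theta$. By
    compactness, $|\tau|\leq C_i$, and hence the $t$-derivatives of all
    coordinates are bounded by $C_i$.

    On the universal cover $\R\times\R^6$, the geodesic flow
    $\varphi^t$ commutes with the translations of $\R^6$. We have
    $\varphi^{P(\theta)}(\theta)=\theta+\Delta(\theta)$, where the
    right-hand side denotes the translation of $\theta$ by a vector
    $\Delta(\theta)\in\R^6$ depending smoothly on
    $\theta$. Consequently,
    $$
    \varphi^t(\theta)=\varphi^{t-mP(\theta)}(\theta)+m\Delta(\theta)
    $$
    for every $m\in\Z$. Differentiate this identity in $\theta$ with
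    $t$ and $m$ fixed, and then take $m=\lfloor t/P(\theta)\rfloor$.
    Since $t-mP(\theta)$ is bounded and $m\leq C_it$, the result is
    bounded by $C_i(1+t)$.
  \end{proof}

  \begin{Lemma}
    \label{lemma:long}
    If a chord of the second kind has length $t$ and starts at
    $(u,b)\in\T^3\times D_i$, then
    $$
    C_i\,t\,\rho(b)\,|df_j(u)|\geq1 .
    $$
  \end{Lemma}

  \begin{proof}
    The surfaces $\Sigma_s$ form a compact family of graphs in
    $\Sigma\times[-1,1]$, all transverse to $R$. Hence there exists
    $\delta'>0$, independent of $s$, with the following property. If
    $\nu\neq0$ is conormal to $\Sigma_s$ at a point $a$, and
    $a'\in\T^3$ is within flat distance $\delta'$ of $a$, then $a'$ is
    in the collar and $\nu(R(a'))\neq0$.

    By Lemma \ref{lemma:level}, the chord has level $j$. Its image
    under $e_j$ is a path in $\T^3$ from $a'=\pi_j(u)$ to a point
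    $a\in\Sigma_s$ at which $\nu\neq 0$ is conormal to $\Sigma_s$. By
    \eqref{eq:start} and \eqref{eq:H},
    \begin{equation}
      \label{eq:nu}
      \pi_j^*\nu=-p_0\,\rho(b)\,df_j(u).
    \end{equation}
    On the collar of $F_j$, the form $df_j$ annihilates the lift of
    $R$. Therefore, if $a'$ is in the collar of $\Sigma$, then
    $\nu(R(a'))=0$. We conclude that the path has length greater than
    $\delta'$.

    On the other hand, $\dot x=A^{-2\tau}\xi$ and $\dot w=\omega$,
    where $|\tau|\leq C_i$. By \eqref{eq:end} and \eqref{eq:nu}, the
    speed of the path is at most $C_i\,\rho(b)\,|df_j(u)|$. This proves
    the lemma.
  \end{proof}

  \medskip\noindent\emph{Step 3: Chords of the second kind.} Let
  $N_{s,i}(T)$ be the number of chords of length at most $T$ starting
  at points $(u,b)$ with $b\in D_i$ and $|df_j(u)|>1/T$. We claim that
  \begin{equation}
    \label{eq:second}
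    \int_S N_{s,i}(T)\,ds\leq C_i\,T^6 .
  \end{equation}

  Consider the seven-dimensional manifold
  $W=\T^3\times\R P^2\times\R\times\T$, where $\R P^2$ is the space of
  lines in $(\R^3)^*$. Let $\Lambda_s\subset W$ be the surface formed
  by the points $(a,\ell,\tau_0,z_0)$ with $a\in\Sigma_s$ and $\ell$
  the conormal line to $\Sigma_s$ at $a$. The pair $(a,\ell)$ encodes
  the 1-jet of $\psi$ at a point of $\Sigma$. By the choice of $B$, the
  natural parametrization $S\times\Sigma\to W$ of this family is
  therefore a submersion.

  On the five-dimensional manifold
  $$
  Z=\big\{(u,b,t)\in Z_j(H)\times(0,T] \,\big|\, b\in D_i,\
  |df_j(u)|>1/T\big\}
  $$
  define, for each choice of the sign, a map to $W$ by
  $$
  E(u,b,t)=\Big(e_j(x,w),\ \big[(\pi_j^*)^{-1}df_j(u)\big],\
  \tau-j-1/2,\ z+k_jy\Big),
  $$
  where $(\tau,x,w,y,z)=\gamma_{u,b}(t)$. This map is independent of
  $s$. By Lemma \ref{lemma:level} and \eqref{eq:nu}, the chords counted
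  by $N_{s,i}(T)$ and having the given sign inject into
  $E^{-1}(\Lambda_s)$.

  The derivative of the second component of $E$ is at most
  $C_i/|df_j(u)|\leq C_iT$. The other components satisfy the same bound
  by Lemma \ref{lemma:oscillation}. Finally, the volume of $Z$ is at
  most $\const\cdot T$ by Lemma \ref{lemma:graphs}. Now
  \eqref{eq:second} follows from Lemma \ref{lemma:Crofton} with $d=5$.

  \medskip\noindent\emph{Step 4: The choice of $H$ and $s$.} Fix
  constants $C_i\geq1$ for which both Lemma \ref{lemma:long} and
  \eqref{eq:second} hold. Set
  $$
  T_i=2^iC_i\quad\textrm{and}\quad
  r_i=\frac{1}{C_iT_i\big(1+\max|df_{j(i)}|\big)} .
  $$
  These numbers do not depend on the admissible sequence, and so we can
  now pick an admissible sequence satisfying \eqref{eq:small}.

  Consider a chord of the second kind of length $t\leq T$. By Lemma
  \ref{lemma:level}, it starts at a point $(u,b)$ with $b\in D_i$ for
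  some $i$. By Lemma \ref{lemma:long},
  $$
  t\,|df_{j(i)}(u)|\geq T_i\big(1+\max|df_{j(i)}|\big).
  $$
  It follows that $T\geq T_i$ and $|df_{j(i)}(u)|>1/T$. Hence
  $$
  \int_SN^2_s(T)\,ds\leq\sum_{i\colon T_i\leq T}\int_SN_{s,i}(T)\,ds
  \leq\sum_{i\colon T_i\leq T}2^{-i}\,T_i\,T^6\leq T^7 .
  $$
  Together with \eqref{eq:first}, this shows that the total number of
  chords $N_s=N^1_s+N^2_s$ satisfies
  $$
  \int_S\ \sum_{m\geq0}2^{-8m}N_s(2^m)\,ds
  \leq\const\cdot\sum_{m\geq0}2^{-m}<\infty .
  $$
  For almost every $s$, the sequence $2^{-8m}N_s(2^m)$ is thus
  bounded. Since $N_s$ is non-decreasing, for such $s$ we have
  $N_s(T)\leq C\,T^8$ for some $C$ and all $T\geq1$. In view of
  Proposition \ref{prop:homology}, the proof is complete.
\end{proof}

\section{Examples}
\label{sec:examples}
We close with two situations to be compared with Theorem
\ref{thm:main}.

\begin{Example}[The unperturbed pair]
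  Take $H=g$. Then \eqref{eq:start} forces $\nu=0$, so that all chords
  are of the first kind. A chord of level $j$ now belongs to a family
  parametrized by the whole surface $\pi_j^{-1}(\Sigma_s)$ of genus
  $2\alpha_j+1$. The computation from Step 1 with $\rho=0$, followed by
  the summation from Step 4, shows that for almost every $s$ there are
  $O(T^6)$ such families of length at most $T$. These polynomially many
  connected sets account for all of the homology in Proposition
  \ref{prop:homology}.
\end{Example}

\begin{Example}[Chords of nullity at most one]
  By the splitting lemma from \cite{GM1}, the local homology of an
  isolated chord of nullity one is, up to a shift of degree, that of a
  function of one variable. Hence its rank is at most one. If $N(T)$ is
  finite for all $T$ and all chords have nullity at most one, then
  \eqref{eq:Morse-deg} implies \eqref{eq:Morse}. In particular,
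  \eqref{eq:question} holds whenever $\dim Q=2$. Our construction does
  not address the dimensions from three to six.
\end{Example}

\end{document}
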